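# The completed double Yangian is a trivial deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be any complex simple Lie algebra. We prove that the completed centrally extended double Yangian of $\mathfrak g$ is isomorphic to $\widetilde U(\widehat{\mathfrak g})[[\hbar]]$ at every level, including the critical one. Hence every smooth $\widehat{\mathfrak g}$-module deforms to the double Yangian. We classify the integrable modules, prove their complete reducibility, and obtain semi-infinite bases for $\mathfrak{sl}_2$ at all positive integer levels. We also prove the quantum Feigin–Frenkel theorem in all types, and we quantize every quotient of a non-critical affine vertex algebra together with its modules.

## 1. Introduction

The centrally extended double Yangian $D$ of Khoroshkin [Kh] and Iohara–Kohno [IK] deforms the enveloping algebra of the affine Lie algebra $\widehat{\mathfrak g}$. Butorac, Jing, Kožić and Yang [BJKY] constructed semi-infinite bases for two level one modules of $D$ when $\mathfrak g=\mathfrak{sl}_2$. They had to work with explicit bosonic formulas because, as they point out, a general theory of integrable representations was missing. The underlying question is how much of the representation theory of $\widehat{\mathfrak g}$ survives the deformation. We show that the whole smooth theory does.

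**Previous results.**

- Level one modules are constructed in [Kh, IK, I, GRW, JYL], and deformed Wakimoto modules for $\mathfrak{sl}_2$ in [Kn].
- The vacuum module is a quantum vertex algebra in type $A$ [EK] and in types $B,C,D$ [BJK]. Abedin and Niu [AN] gave a Hopf-algebraic construction, carried out for cotangent Lie algebras.
- In the current presentation, Kong and Li [KL] identified restricted modules with modules over a weak quantum vertex algebra. Kong [K1, K2] constructed quantum analogues of the simple vertex algebra $L_k(\mathfrak g)$ for positive integers $k$.
- The centre of the critical vacuum module is known in types $A$ [JKMY] and $B$ [BJK], and families of central elements are known in types $C$ and $D$ [BJK]. For the completed algebra in type $A$, see [JKMY, YJ].

**Notation.** Normalize the invariant form so that long roots have square length 2. Let $x_a$ be an orthonormal basis of $\mathfrak g$, let $\Omega=\sum x_a\otimes x_a$, and let $h^\vee$ be the dual Coxeter number. Write $x[r]=xt^r$, of degree $r$, and let $c$ be the central element. Put
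$$U=U(\widehat{\mathfrak g}),\qquad \widetilde U=\varprojlim U/U\,t^N\mathfrak g[t].$$
A subscript $k$ denotes the quotient by $c-k$, and $V^k$ is the vacuum module. A module is *smooth* if each vector is killed by some $t^N\mathfrak g[t]$.

Section 2 defines $D$, its analogous completion $\widetilde D$, its restricted modules and its vacuum module $\mathcal V^k$. The following results hold for every simple $\mathfrak g$.

**Theorem A.** *There is a graded isomorphism of topological $\mathbb C[c][[\hbar]]$-algebras*
$$\Phi:\widetilde U[[\hbar]]\longrightarrow\widetilde D$$
*which is the identity modulo $\hbar$ and the identity on $\mathfrak g$. In particular $\widetilde D_k\cong\widetilde U_k[[\hbar]]$ for every $k\in\mathbb C$.*

The completion is essential. Outside type $A$ the adjoint representation does not extend to the Yangian [Dr], so the adjoint evaluation modules of $\widehat{\mathfrak g}$ do not deform to $D$.

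**Theorem B.**

1. *For $k\in\mathbb C$, $\Phi$ identifies restricted $D$-modules of level $k$ with topologically free $\mathbb C[[\hbar]]$-modules $W$ carrying a level $k$ action of $\widehat{\mathfrak g}$ for which every $W/\hbar^nW$ is smooth.*
2. *Every smooth module $M$ of level $k$ has a restricted deformation $M_\hbar=M[[\hbar]]$. The functor $M\mapsto M_\hbar$ is exact and preserves irreducibility, and $\operatorname{Hom}_D(M_\hbar,M'_\hbar)=\operatorname{Hom}_{\widehat{\mathfrak g}}(M,M')[[\hbar]]$.*
3. *Let $k$ be a positive integer. Every restricted module of level $k$ with integrable classical limit is a completed direct sum of modules $L(\Lambda)_\hbar$, with $\Lambda$ dominant integral of level $k$. In particular each such $L(\Lambda)$ has a unique restricted deformation of level $k$.*
4. *For $\mathfrak g=\mathfrak{sl}_2$, each of these $L(\Lambda)_\hbar$ has a semi-infinite monomial basis.*

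As in [BJKY], "irreducible" means having no nonzero proper closed submodule with torsion-free quotient.

**Theorem C.** *The centre of $\widetilde D_k$ is $\mathbb C[[\hbar]]$ for $k\ne-h^\vee$. For $k=-h^\vee$ it is isomorphic to $Z[[\hbar]]$, where $Z$ is the algebra of functions on ${}^L\mathfrak g$-opers on the punctured disc. The centre of $\mathcal V^{-h^\vee}$, that is, its space of Yangian invariants, is a commutative subalgebra of the completed dual Yangian. It is isomorphic to $\mathfrak z(\widehat{\mathfrak g})[[\hbar]]$ and reduces modulo $\hbar$ to the Feigin–Frenkel centre $\mathfrak z(\widehat{\mathfrak g})$.*

**Theorem D.** *Let $k\ne-h^\vee$ and let $N_0$ be any ideal of $V^k$. Then $N=(N_0)_\hbar$ is an ideal of the quantum vertex algebra $\mathcal V^k$, and $\mathcal V^k/N$ is a quantum vertex algebra with classical limit $V^k/N_0$. A restricted module $W$ of level $k$ factors through $\mathcal V^k/N$ if and only if every $W/\hbar^nW$ is, via $\Phi$, a $V^k/N_0$-module.*

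Thus $L_k(\mathfrak g)$ is quantized, with all its modules, at every non-critical level. For positive integers $k$, the restricted modules of this quantization are exactly those in Theorem B(3).

**Method.** The double Yangian is graded with $\deg\hbar=1$, while the classical grading is inner by the Sugawara construction. Subtracting the two gives a connection in the $\hbar$-direction, which trivializes the deformation. This is a concrete form of the fact that inner derivations act trivially on Hochschild cohomology.

The connection has an apparent pole at the critical level. We remove it by lifting the Sugawara element so that it is central there. The lift uses the trace construction of Reshetikhin–Semenov-Tian-Shansky [RS] and Ding–Etingof [DE]. Quantum Sugawara operators in type $A$ appear in [EK, EF].

We use Khoroshkin's definition of $D$ as a quantum double. For $\mathfrak{sl}_2$ he proved that it has the current presentation used in [IK, BJKY], up to shifts of the spectral parameter. We neither use nor prove a current presentation for general $\mathfrak g$.

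## 2. The double Yangian and its completion

### 2.1. Standard facts

Tensor products are over $\mathbb C[\hbar]$, and $\deg\hbar=\deg z=1$.

**(F1)** [Dr] The Yangian $Y$ is a graded Hopf algebra, free over $\mathbb C[\hbar]$, with $Y/\hbar Y=U(\mathfrak g[t])$. It is generated by primitive elements $x\in\mathfrak g$ and by lifts $J(x)$ of $x[1]$, with
$$\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac\hbar2[x\otimes1,\Omega].$$
The derivation $\partial$ given by $\partial x=0$, $\partial J(x)=x$ defines Hopf automorphisms $\tau_z=e^{z\partial}$. The antipode satisfies $S^{\pm1}J(x)=-J(x)\pm\frac12\hbar h^\vee x$, so $S^2=\tau_{-\hbar h^\vee}$.

**(F2)** [Dr, GTLW] There is $R(z)\in1+\hbar z^{-1}Y^{\otimes2}[[z^{-1}]]$, homogeneous of degree 0, such that
$$(\tau_z\otimes1)\Delta^{\rm op}(a)\,R(z)=R(z)\,(\tau_z\otimes1)\Delta(a),$$
$$(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},$$
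$$R_{21}(-z)=R(z)^{-1},\qquad(\tau_u\otimes\tau_v)R(z)=R(z+u-v),$$
and $R(z)\equiv1+\hbar\,\Omega/(z+t_1-t_2)$ modulo $\hbar^2$.

**(F3)** [FT, Appendix A; W, §5] The Drinfeld–Gavarini subalgebra
$$H=\{a\in Y:(\mathrm{id}-\varepsilon)^{\otimes n}\Delta^{(n)}a\in\hbar^nY^{\otimes n}\text{ for all }n\}$$
is a graded Hopf subalgebra with $[H,H]\subset\hbar H$. There are homogeneous lifts $y_{a,r}\in\ker\varepsilon$ of $x_a[r]$, $r\ge0$, with the following properties. The ordered monomials $m_i$ in the $y_{a,r}$ form a basis of $Y$. The elements $e_i=\hbar^{\ell_i}m_i$, where $\ell_i$ is the length of $m_i$, form a basis of $H$.

We order the letters so that $r$ weakly increases from left to right. Only finitely many $e_i$ have a given degree. By its definition, $H$ contains $\hbar x$ and $\hbar J(x)$ and is stable under $\partial$. The coproduct formulas in (F2) show that the coefficients of $R(z)^{\pm1}$ lie in both $H\otimes Y$ and $Y\otimes H$.

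**(F4)** [W] The dual Yangian $Y^-$ is the graded dual of $H$, with product dual to $\Delta$. Its elements of degree $p$ are the $\mathbb C[\hbar]$-linear maps $f$ with $f(H_d)\subset\mathbb C[\hbar]_{d+p}$. If $p>0$, such an $f$ is divisible by $\hbar^p$. The elements $e^i$ dual to the $e_i$ form a basis modulo each $\hbar^n$.

One has $Y^-/\hbar Y^-=U(t^{-1}\mathfrak g[t^{-1}])$. In our conventions, $x[-r-1]$ is the primitive functional taking the value $-\delta_{rs}(x,x_a)$ on $\hbar y_{a,s}$. The quantum double, which is the case $c=0$ below, has classical limit $U(\mathfrak g[t^{\pm1}])$.

### 2.2. The algebra

Put $\alpha=\tau_{\hbar c}$. The double Yangian is $D=Y^-\otimes Y[c]$, with $c$ central of degree 0 and cross relation
$$a\cdot f=\sum f\big(\alpha S^{-1}(a_{(3)})\bullet a_{(1)}\big)\,a_{(2)}.\tag{1}$$
Here $\bullet$ marks the argument of the functional. This is the algebra of [Kh] without the derivation $d$.

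**Lemma 1.** *$D$ is a graded associative algebra, and $D/\hbar D=U$.*

*Proof.* Since $\alpha$ is a Hopf automorphism, (1) defines the usual associative crossed product on $Y^-\otimes H[c]$. After inverting $\hbar$, this algebra contains $Y^-\otimes Y[c]$.

Write $[x\otimes1,\Omega]=\sum\omega'\otimes\omega''$, so that $\sum\omega''\omega'=-h^\vee x$. Then (1) gives $[x,f]=f([\bullet,x])$ and
$$[J(x),f]=f([\bullet,J(x)])+\tfrac12\sum\Big(f(\bullet\,\hbar\omega')\omega''-f(\hbar\omega''\bullet)\omega'-f(\hbar\omega''[\bullet,\omega'])\Big)-c\,f(\hbar x\,\bullet).$$
All these functionals lie in $Y^-$ by (F3), so $D$ is a subalgebra.

Only the last term involves $c$. If $f$ lifts $x'[-r]$, that term reduces to $\delta_{r,1}(x,x')c$. Together with (F4), this shows that the commutators of $x[0]$ and $x[1]$ with $t^{-1}\mathfrak g[t^{-1}]$ are those of $\widehat{\mathfrak g}$. These commutators determine the product on $D/\hbar D$. ∎

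### 2.3. The completion

The space $\mathfrak l=\hbar^{-1}(H\cap\ker\varepsilon)$ is a graded Lie subalgebra of $Y$ containing the $y_{a,r}$. Define
$$I_{n,N}=\hbar^nD+D\,\mathfrak l_{\ge N},\qquad\widetilde D=\varprojlim D/I_{n,N}.$$
Let $J_N$ be the sum of the spaces $Y^-[c]\,m_i$ over those $m_i$ which contain a letter $y_{a,r}$ with $r\ge N$.

**Lemma 2.**

1. *$J_N\subset D\mathfrak l_{\ge N}$, and $D\,\mathfrak l_rY\subset J_N+\hbar^nD$ for $r\ge2^nN$.*
2. *For all $b\in D$ and all $n,N$, one has $\mathfrak l_rb\subset I_{n,N}$ for $r\gg0$.*

*Proof.* (1) The first inclusion follows from the ordering of the letters. Give a nonempty word $\hbar^jy_{a_1,r_1}\cdots y_{a_l,r_l}$ the *size* $2^j(1+\max r_i)$. By (F3), $\mathfrak l_r$ is spanned by words with $1\le l\le j+1$ and $j+\sum r_i=r$. Their size is at least $(j+1)(1+\max r_i)\ge r+1$. Hence $Y\mathfrak l_rY$ is spanned by words of size at least $r+1$.

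Since $[y_{a,r},y_{b,s}]\in\mathfrak l_{r+s}$, reordering a word never produces words of smaller size. Each commutator term is shorter or has a higher power of $\hbar$, so reordering terminates modulo $\hbar^n$. An ordered word with $j<n$ and size greater than $2^nN$ lies in $J_N$. Now multiply on the left by $Y^-[c]$.

(2) The elements $b$ with this property form a subalgebra, which contains $Y[c]$ by part (1). Let $f\in Y^-$ have degree $p$, and let $a\in\mathfrak l_r$. Apply the cross relation to $\hbar a$, taking the three coproduct factors in $H$ and homogeneous, of degrees $d_1+d_2+d_3=r+1$.

The resulting functional has degree $p+d_1+d_3$. It is therefore divisible by $\hbar^{n+1}$ unless $d_2\ge r+1+p-n$. In the latter case the middle factor lies in
$$H_{d_2}=\mathbb C\hbar^{d_2}+\hbar\,\mathfrak l_{d_2-1},$$
which is contained in $\hbar I_{n,N}$ for large $r$. Thus $\hbar af\in\hbar I_{n,N}$, and we divide by $\hbar$. ∎

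By Lemma 2(2), $\widetilde D$ is a topological algebra. By Lemma 2(1), the homogeneous basis $e^im_j$ identifies it with $\widetilde U[[\hbar]]$ as a topological $\mathbb C[c][[\hbar]]$-module. This has three consequences.

- $\widetilde D$ is $\hbar$-adically complete, and $\widetilde D/\hbar\widetilde D=\widetilde U$.
- Multiplication by $\hbar$ or by $c-k$ is injective, and its inverse is continuous on the image.
- The grading derivation $E$ of $D$, for which $E(\hbar)=\hbar$, extends continuously to $\widetilde D$.

A $D$-module $W$ is *restricted* if it is topologically free over $\mathbb C[[\hbar]]$ and, for each $w\in W$ and each $n$, one has $\mathfrak l_rw\subset\hbar^nW$ for $r\gg0$. Equivalently, it is a topologically free $\widetilde D$-module whose orbit maps are continuous. This is the presentation-free form of the condition in [BJKY].

The vacuum module $\mathcal V$ is the $\hbar$-adic completion of $D/D\ker\varepsilon\cong Y^-[c]$, with generator $\mathbf 1$. It is restricted, because its vectors of degree $p>0$ are divisible by $\hbar^p$. Put $\mathcal V^k=\mathcal V/(c-k)\mathcal V$. An element $b\in Y$ acts on $\mathcal V$ by
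$$b\cdot f=\sum f\big(\alpha S^{-1}(b_{(2)})\bullet b_{(1)}\big).\tag{2}$$

## 3. The quantum Sugawara element

### 3.1. Vertex operators

A *field* is a series $\sum_{r\in\mathbb Z}b_rz^r$ over $\widetilde D$ with $b_r\to0$ as $r\to-\infty$. Fields form a bimodule, with $\widetilde D((z))$ acting on the left and the ring of fields lying in $\widetilde D((z^{-1}))$ acting on the right. The products of fields in this section are taken in this bimodule.

We use auxiliary tensor factors $\overline Y=Y/Y_{\ge m}$, and all identities are asserted for every $m$. The canonical element
$$\mathbf R=\sum e_i\otimes e^i$$
is a finite sum in $\overline Y\otimes Y^-$. A $\mathbb C[\hbar]$-linear map $\varphi$ from $Y^-$ to a topologically free module is determined by the elements $(1\otimes\varphi)\mathbf R$, because $e_i=\hbar^{\ell_i}m_i$. So an identity that is linear in $v\in\mathcal V$ can be checked on $v=\mathbf R\mathbf 1$.

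Let $Tf=f\circ\partial$. Define
$$L^-(z)=(\tau_z\otimes1)\mathbf R=(1\otimes e^{zT})\mathbf R,\qquad L^+(z)=R(z),$$
where the first factor is auxiliary and the second lies in $D$.

The coefficient of $e_i$ in $L^+(z)^{\pm1}$ is a field. Indeed, after multiplication by $\hbar^{\ell_i}$, its coefficients lie in components $H_d$ with $d\to\infty$, and $H_d\to0$ in $\widetilde D$.

Write $L^+(z)^{-1}=\sum e_j\otimes\beta_j(z)$ and define the field
$$\mathcal Y(f,z)=\sum_{i,j}f(e_ie_j)\,(e^{zT}e^i)\,\beta_j(z).$$
The sum converges $\hbar$-adically, and $\mathcal Y$ extends $\mathbb C[c][[\hbar]]$-linearly to $\mathcal V$. Equivalently,
$$\mathcal Y(\mathbf R\mathbf 1,z)=Q(z):=L^-(z)L^+(z)^{-1}.$$
This is the universal form of the Etingof–Kazhdan formula [EK].

**Lemma 3.** *The following hold for $v\in\mathcal V$ and $a\in Y$.*

- **(V0)** *$\mathcal Y(\mathbf 1,z)=1$, $\ \mathcal Y(v,z)\mathbf 1=e^{zT}v$ and $\mathcal Y(Tv,z)=\partial_z\mathcal Y(v,z)$. If $v$ has degree $p$, the coefficient of $z^r$ in $\mathcal Y(v,z)$ has degree $p-r$.*
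- **(V1)** $\mathcal Y(\mathbf Rv,z)=L^-(z)\,\mathcal Y(v,z)\,L^+(z)^{-1}$.
- **(V2)** $\mathbf R\,\mathcal Y(v,z)=\mathcal Y\big(L^+(-z+\hbar c)v,z\big)\,\mathbf R$.
- **(V3)** $a\,\mathcal Y(v,z)=\sum\mathcal Y\big(\tau_z(a_{(2)})v,z\big)\,a_{(1)}$.

In (V2), $L^+(y)v$ is a polynomial in $y^{-1}$ over $\overline Y\otimes\mathcal V$, so the substitution makes sense.

*Proof.* (V0) follows from the definition, from $L^+(z)\mathbf 1=\mathbf 1$, from $(\partial\otimes1)L^\pm=\partial_zL^\pm$, and from homogeneity.

Let subscripts denote auxiliary factors. We have $(\Delta\otimes1)\mathbf R=\mathbf R_1\mathbf R_2$ and $(\Delta\otimes1)L^\pm=L_1^\pm L_2^\pm$. Hence $(\Delta\otimes1)Q=L_1^-Q_2(L_1^+)^{-1}$, which is (V1).

The cross relation (1) and the identity $\sum a_{(2)}S^{-1}(a_{(1)})=\varepsilon(a)$ give
$$(\alpha\otimes1)\Delta^{\rm op}(a)\,\mathbf R=\mathbf R\,\Delta(a).\tag{3}$$
This holds for $a\in H$, and then for $a\in Y$ by dividing by a power of $\hbar$. Apply $\tau_z\otimes1$ and combine with the first identity of (F2):
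$$(\alpha\tau_z\otimes1)\Delta^{\rm op}(a)\,Q(z)=Q(z)\,(\tau_z\otimes1)\Delta^{\rm op}(a).$$
Therefore
$$(1\otimes a)Q(z)=\sum\big(\alpha S^{-1}\tau_za_{(3)}\otimes1\big)\,Q(z)\,\big(\tau_za_{(2)}\otimes a_{(1)}\big).$$
By (2), this is (V3) for $v=\mathbf R\mathbf 1$.

Next, apply the first identity of (F2) to the first factor of $\mathbf R$, and apply (3) to the second factor of $R(z)$. This gives the RTT relations
$$R_{12}(z)L_1^-(z)\mathbf R_2=\mathbf R_2L_1^-(z)R_{12}(z),\tag{4}$$
$$R_{12}(z-\hbar c)L_1^+(z)\mathbf R_2=\mathbf R_2L_1^+(z)R_{12}(z).\tag{5}$$
Here $R_{12}$ is a Laurent polynomial, since both auxiliary factors are truncated. Using (4) and then (5),
$$\mathbf R_2Q_1(z)=R_{12}(z)L_1^-(z)\mathbf R_2R_{12}(z)^{-1}L_1^+(z)^{-1}=R_{12}(z)Q_1(z)R_{12}(z-\hbar c)^{-1}\mathbf R_2.$$
Now exchange the auxiliary factors in (5) and apply it to $\mathbf 1$:
$$L_2^+(y)\mathbf R_1\mathbf 1=R_{21}(y-\hbar c)^{-1}\,(\mathbf R_1\mathbf 1)\,R_{21}(y).$$
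At $y=-z+\hbar c$, unitarity turns the right side into $R_{12}(z)(\mathbf R_1\mathbf 1)R_{12}(z-\hbar c)^{-1}$. Comparing with the previous display proves (V2). ∎

We record the classical limit. Let $x(z)=\sum x[r]z^{-r-1}$, with regular part $x(z)_+$ and singular part $x(z)_-$. Let $t$ be the loop variable of the auxiliary factor. Modulo $\hbar^2$,
$$L^-(z)\equiv1-\hbar\sum x_a\otimes x_a(z+t)_+,\qquad L^+(z)\equiv1+\hbar\sum x_a\otimes x_a(z+t)_-.$$
Taking the first nontrivial order of (V1)–(V3), the reduction $\Psi$ of $\mathcal Y$ modulo $\hbar$ satisfies
$$\begin{aligned}\Psi(x[-r-1]v,z)&=\tfrac1{r!}:\!\partial_z^rx(z)\,\Psi(v,z)\!:&&(r\ge0),\\ [x[n],\Psi(v,z)]&=\sum_{j\ge0}\tbinom njz^{n-j}\Psi(x[j]v,z)&&(n\in\mathbb Z).\end{aligned}\tag{6}$$
Thus $\mathcal Y$ reduces to the usual vertex operator map of the affine vertex algebra, and $T$ reduces to its translation operator.

### 3.2. A lift that is central at the critical level

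The classical Sugawara element
$$\sigma=\tfrac12\sum_ax_a[0]^2+\sum_a\sum_{r>0}x_a[-r]x_a[r]\in\widetilde U$$
satisfies
$$\operatorname{ad}\sigma=-(c+h^\vee)E_0,\tag{7}$$
where $E_0$ is the grading derivation of $\widetilde U$.

**Proposition 4.** *There is a lift $\sigma_\hbar\in\widetilde D$ of $\sigma$ which has degree 0, commutes with $\mathfrak g$, kills $\mathbf 1$, and satisfies $[\sigma_\hbar,\widetilde D]\subset(c+h^\vee)\widetilde D$.*

*Proof.* Choose a finite-dimensional representation $F$ of $Y/(\hbar-1)$ on which $\mathfrak g$ acts nontrivially [Dr]. Homogenize it to a graded homomorphism $\rho:Y\to\operatorname{End}(F)[\hbar]$. Then $\operatorname{tr}\rho(x)\rho(x')=\kappa\,(x,x')$ with $\kappa\ne0$.

The character $\chi=\operatorname{tr}\rho|_H$ is an element of $Y^-$ of degree 0. The functional $\chi-(\dim F)\varepsilon$ vanishes on $1$ and on each $\hbar x_a$, and all other $e_i$ have degree at least 2. So we may define
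$$s=\frac{\chi-(\dim F)\varepsilon}{\kappa\hbar^2}\in Y^-\subset\mathcal V.$$
This vector has degree $-2$ and is $\mathfrak g$-invariant by (2). Its classical limit is therefore a multiple of $\frac12\sum x_a[-1]^2\mathbf 1$. Both take the value $(x,x')$ on $(\hbar x)(\hbar x')$, so the multiple is 1.

Let $\sigma_\hbar$ be the coefficient of $z^{-2}$ in $\mathcal Y(s,z)$. It lifts $\sigma$ by (6). It has degree 0 and kills $\mathbf 1$ by (V0), and it commutes with $\mathfrak g$ by (V3).

At $c=-h^\vee$ we have $\alpha=S^2$ by (F1). Cyclicity of the trace and (2) then give, for $b\in Y$,
$$b\cdot\chi=\sum\operatorname{tr}\rho\big(S(b_{(2)})\bullet b_{(1)}\big)=\sum\operatorname{tr}\rho\big(\bullet\,b_{(1)}S(b_{(2)})\big)=\varepsilon(b)\chi.$$
So $s$ is $Y$-invariant in $\mathcal V^{-h^\vee}$, and in particular $L^+(y)s=s$ there. By (V2) and (V3), $\mathcal Y(s,z)$ commutes with $Y^-$ and with $Y$ in $\widetilde D_{-h^\vee}$. These generate a dense subalgebra, so $\sigma_\hbar$ is central in $\widetilde D_{-h^\vee}$. ∎

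## 4. Proof of Theorem A

By Proposition 4,
$$\delta=(c+h^\vee)^{-1}\operatorname{ad}\sigma_\hbar$$
is a well-defined continuous $\mathbb C[c][[\hbar]]$-linear derivation of $\widetilde D$. By (7) it reduces to $-E_0$ modulo $\hbar$, whereas $E$ reduces to $E_0$. Hence
$$\nabla=\hbar^{-1}(E+\delta)$$
is a continuous $\mathbb C[c]$-linear derivation of $\widetilde D$, and $\nabla(\hbar)=1$.

Define the Taylor projection
$$\pi(a)=\sum_{n\ge0}\frac{(-\hbar)^n}{n!}\nabla^n(a).$$
Modulo any power of $\hbar$ this is a finite sum of continuous maps, so $\pi$ is well defined and continuous. Since $\hbar$ is central, the Leibniz rule gives $\pi(ab)=\pi(a)\pi(b)$. Moreover $\pi(\hbar)=\hbar-\hbar=0$, and $\pi(a)\equiv a$ modulo $\hbar$.

Therefore $\pi$ factors through a continuous $\mathbb C[c]$-algebra homomorphism $\phi:\widetilde U\to\widetilde D$ which is a section of reduction modulo $\hbar$. Put
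$$\Phi\Big(\sum\hbar^ja_j\Big)=\sum\hbar^j\phi(a_j).$$
This is a continuous algebra homomorphism. Under the module identification of §2.3 it has the form $1+\hbar\Theta$, with $\Theta$ continuous and $\mathbb C[[\hbar]]$-linear. So it has the continuous inverse $\sum(-\hbar\Theta)^n$.

Since $E\sigma_\hbar=0$, we have $[E,\nabla]=-\nabla$. Hence $E$ commutes with $\pi$, and $\Phi$ is graded. Finally $\nabla x=0$ for $x\in\mathfrak g$, so $\Phi(x)=x$. ∎

**Proposition 5.** *For every $k$, the map $a\mathbf 1\mapsto\Phi(a)\mathbf 1$ is a graded isomorphism $V^k[[\hbar]]\to\mathcal V^k$.*

*Proof.* Let $\mathfrak A\subset\widetilde D$ be the annihilator of $\mathbf 1\in\mathcal V$. It is a closed left ideal and is stable under $E$. It is stable under $\operatorname{ad}\sigma_\hbar$ because $\sigma_\hbar\mathbf 1=0$. As $\mathcal V$ has no $\hbar$-torsion and no $(c+h^\vee)$-torsion, $\mathfrak A$ is stable under $\nabla$, hence under $\pi$.

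Thus $\Phi(x_a[r])=\pi(y_{a,r})$ kills $\mathbf 1$ for $r\ge0$, and the map is well defined. It is the identity modulo $\hbar$, so it is an isomorphism. ∎

## 5. Modules and the centre

**Proof of Theorem B.** (1) The two categories consist of the topologically free modules with continuous orbit maps over $\widetilde D_k$ and over $\widetilde U_k[[\hbar]]$ respectively. Apply Theorem A.

(2) Let $\widetilde D_k$ act on $M[[\hbar]]$ through $\Phi^{-1}$. Exactness and the formula for Hom are immediate. A nonzero closed submodule with torsion-free quotient has nonzero image in $M$. If $M$ is irreducible, this image is $M$, and completeness shows that the submodule is $M_\hbar$.

(3) We use the theorem of Dong, Li and Mason [DLM, §3]: a smooth integrable $\widehat{\mathfrak g}$-module of level $k$ is a direct sum of integrable highest weight modules $L(\Lambda)$.

Via $\Phi$, each $W/\hbar^nW$ is smooth and is an iterated extension of copies of $W/\hbar W$. Local nilpotence is preserved under extensions, so $W/\hbar^nW$ is integrable, hence semisimple. The surjections $W/\hbar^{n+1}W\to W/\hbar^nW$ therefore split. Composing the splittings gives a $\widehat{\mathfrak g}$-linear section $W/\hbar W\to W$. It extends to an isomorphism $(W/\hbar W)_\hbar\cong W$.

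(4) Let $\Lambda=(k-l)\Lambda_0+l\Lambda_1$ and let $e$ be the positive root vector. The Feigin–Stoyanovsky theorem [FS] says the following. There are extremal vectors $v_0,v_1,\dots$ in $L(\Lambda)$, with $v_0$ the highest vector and $v_m=e[2m]^l\,e[2m+1]^{k-l}v_{m+1}$. The sets of finite monomials
$$\prod_{r<2m}e[r]^{a_r}\,v_m,\qquad a_r+a_{r+1}\le k,\quad a_{2m-1}\le k-l,$$
increase with $m$, and their union is a basis of $L(\Lambda)$.

Put $\tilde x(r)=\Phi(e[r])$. These operators commute, and $\tilde x(z)=\sum\tilde x(r)z^{-r-1}$ satisfies $\tilde x(z)^{k+1}=0$ on $L(\Lambda)_\hbar$. Transporting the classical basis shows that $L(\Lambda)_\hbar$ has the topological basis
$$\prod_{r\in\mathbb Z}\tilde x(r)^{a_r}\,v_\infty,$$
where $a_r+a_{r+1}\le k$, $a_r=0$ for $r\ll0$, and $(a_{2m},a_{2m+1})=(l,k-l)$ for $m\gg0$. ∎

For $k=1$ these are the difference two and stabilization conditions of [BJKY]. As there, the current is an $\hbar$-adic modification of the Drinfeld current, though the modification is a different one.

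**Proof of Theorem C.** By Theorem A, the centre of $\widetilde D_k$ is isomorphic to $Z(\widetilde U_k)[[\hbar]]$. By Feigin and Frenkel [FF; Fr, §4.3], $Z(\widetilde U_k)=\mathbb C$ for $k\ne-h^\vee$, and $Z(\widetilde U_{-h^\vee})=Z$.

The $Y$-invariant vectors of $\mathcal V^k$ are the images of $\mathbf 1$ under module endomorphisms. The endomorphism $\mathbf 1\mapsto g\mathbf 1$ sends $f\mathbf 1$ to $fg\mathbf 1$. So the invariants form a subalgebra of the completed $Y^-$, isomorphic to $\operatorname{End}_D(\mathcal V^k)^{\rm op}$.

By Proposition 5 and Theorem B(2), this algebra is $\operatorname{End}_{\widehat{\mathfrak g}}(V^k)^{\rm op}[[\hbar]]$, compatibly with reduction modulo $\hbar$. At the critical level it is the commutative algebra $\mathfrak z(\widehat{\mathfrak g})[[\hbar]]$. ∎

## 6. Quantum vertex algebras and their quotients

Etingof and Kazhdan remark that their construction extends to all simple $\mathfrak g$; compare also [AN]. We include a proof, since it follows quickly from Lemma 3.

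**Proposition 6.** *Let $\mathcal S(z)$ be the action of $R(z)$ on $\mathcal V^k\otimes\mathcal V^k$. Then $(\mathcal V^k,\mathcal Y,T,\mathbf 1,\mathcal S)$ is a quantum vertex algebra in the sense of [EK]. Every restricted module of level $k$ is a module over it.*

*Proof.* The vacuum axioms are in (V0). By (2), the following hold on $\mathcal V^k$:
$$[T,f]=Tf\quad(f\in Y^-),\qquad[T,b]=-\partial b\quad(b\in Y).\tag{8}$$
Hence $[T,L^\pm(z)]=\partial_zL^\pm(z)$. This gives $[T,\mathcal Y(v,z)]=\partial_z\mathcal Y(v,z)$, and (8) also gives $[T\otimes1,\mathcal S(z)]=-\partial_z\mathcal S(z)$.

Unitarity and the Yang–Baxter equation follow from (F2). Applying (V3) to the first factor of $R(w)$ gives the hexagon identity
$$\mathcal S(w)(\mathcal Y(u)\otimes1)=(\mathcal Y(u)\otimes1)\mathcal S_{23}(w)\mathcal S_{13}(w+u).$$

It remains to prove weak associativity and $\mathcal S$-locality on a restricted module $W$. For $v\in\mathcal V^k$, write
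$$L^+(y)^{-1}v=\sum_iq_i(y)\otimes v_i,\qquad L^+(y)v_i=\sum_jp_{ij}(y)\otimes v_{ij}.$$
These are finite sums with $q_i,p_{ij}\in\overline Y[y^{-1}]$. From (V3) and $(1\otimes\Delta)R^{-1}=R_{12}^{-1}R_{13}^{-1}$ we get
$$Q(z_1)\mathcal Y(v,z_2)=\sum_iL^-(z_1)\mathcal Y(v_i,z_2)L^+(z_1)^{-1}q_i(z_1-z_2).\tag{9}$$
By (V1),
$$\mathcal Y(Q(z_0)v,z_2)=\sum_iL^-(z_2+z_0)\mathcal Y(v_i,z_2)L^+(z_2+z_0)^{-1}q_i(z_0).$$
Apply both to $w\in W$, with $z_1=z_0+z_2$. Since $L^+(z)^{-1}w$ is a polynomial in $z^{-1}$, the results agree after multiplication by a power of $z_0+z_2$. This is weak associativity.

For locality, apply $\tau_{z_1}$ to the auxiliary factor of (V2), and use it to move $L^-(z_1)$ to the right in (9). Put $y=z_1-z_2$. After multiplication by a power of $y$, (9) agrees with
$$\sum_{i,j}p_{ij}(y+\hbar k)\,\mathcal Y(v_{ij},z_2)\,Q(z_1)\,q_i(y).$$
On the other hand, (2) and the identity $(\alpha S^{-1}\otimes1)(R(y)^{-1})=R(y+\hbar k)$ give
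$$\mathcal S(y)^{-1}(\mathbf R\mathbf 1\otimes v)=\sum_{i,j}p_{ij}(y+\hbar k)\,(\mathbf R\mathbf 1\otimes v_{ij})\,q_i(y).$$
Together these two formulas are $\mathcal S$-locality. ∎

From now on $k\ne-h^\vee$. Let $L_n$ be the classical Sugawara operators, and identify $\mathcal V^k=V^k[[\hbar]]$ by Proposition 5. Let $N_0\subset V^k$ be an ideal. Then $N=N_0[[\hbar]]$ is a $D$-submodule of $\mathcal V^k$.

**Lemma 7.** $TN\subset N$.

*Proof.* By (8), $T$ induces a $D$-module map $N\to\mathcal V^k/N$ of degree $-1$. By Theorem B it commutes with $L_0$. Let $v\in N_0$ have conformal weight $d$. By degree, its image is $\sum_{j\ge0}\hbar^jv_j$ with $v_j$ of conformal weight $d+1+j$. This never equals $d$, so the image is zero. ∎

**Lemma 8.** *If $M$ is a $V^k/N_0$-module, then $\mathcal Y(v,z)$ acts by zero on $M_\hbar$ for all $v\in N$.*

*Proof.* Suppose not. Let $p$ be the largest integer such that all these operators are divisible by $\hbar^p$. Their classical limits vanish, so $p\ge1$. Reducing $\hbar^{-p}\mathcal Y$ modulo $\hbar$ gives a nonzero map
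$$\Psi:N_0\to\operatorname{Hom}(M,M((z))).$$
The identities (V1)–(V3) are linear in $\mathcal Y$, so $\Psi$ satisfies (6). By (V0) and Lemma 7, $\Psi(L_{-1}v,z)=\partial_z\Psi(v,z)$.

We first compute $[L_0,\Psi]$ classically. On $M\otimes\mathbb C[\eta]/(\eta^2)$, the fields $x(z)$ and $\eta\Psi(v,z)$ are mutually local by (6). They therefore generate a vertex algebra acting on this space [LL, Ch. 5]. In it, (6) says that $x(z)_{(n)}\eta\Psi(v,z)=\eta\Psi(x[n]v,z)$ for all $n$. Hence the Sugawara field satisfies $L(z)_{(j)}\eta\Psi(v,z)=\eta\Psi(L_{j-1}v,z)$. For $v$ of conformal weight $d$, the commutator formula now gives
$$[L_0,\Psi(v,z)]=(d+z\partial_z)\Psi(v,z).\tag{10}$$

Now we use the quantum grading. Since $\Phi$ is graded, the operator $E_M=\hbar\partial_\hbar-L_0$ on $M[[\hbar]]$ satisfies $[E_M,a]=E(a)$ for $a\in\widetilde D_k$. By (V0),
$$[E_M,\mathcal Y(v,z)]=-(d+z\partial_z)\mathcal Y(v,z).$$
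The coefficient of $\hbar^p$ in this identity is
$$p\Psi(v,z)-[L_0,\Psi(v,z)]=-(d+z\partial_z)\Psi(v,z).$$
Together with (10) this gives $p\Psi=0$, a contradiction. ∎

**Proof of Theorem D.** Since $N$ is a $D$-submodule, it is stable under all vertex operators, and $\mathcal S(z)$ preserves $N\otimes\mathcal V^k$ and $\mathcal V^k\otimes N$. It is $T$-stable by Lemma 7. Lemma 8 with $M=V^k/N_0$ shows that the coefficients of $\mathcal Y(N,z)\mathcal V^k$ lie in $N$. So all the structure descends to $\mathcal V^k/N=(V^k/N_0)[[\hbar]]$.

Let $\mathfrak J\subset\widetilde U_k$ be the ideal of elements acting by zero on every $V^k/N_0$-module. For $v\in N_0$, Lemma 8 shows that the coefficients of $\Phi^{-1}\mathcal Y(v,z)$ lie in $\mathfrak J[[\hbar]]$. Their constant terms in $\hbar$ are the classical modes of $v$.

If every $W/\hbar^nW$ is a $V^k/N_0$-module, then $\mathfrak J[[\hbar]]$ kills $W$. Hence so does $\mathcal Y(N,z)$.

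Conversely, suppose that $\mathcal Y(N,z)$ kills $W$. Assume inductively that $W/\hbar^nW$ is a $V^k/N_0$-module; the case $n=0$ is trivial. Then $\mathfrak JW\subset\hbar^nW$. Each classical mode of $v\in N_0$ acts on $W$ as an element of $\hbar\mathfrak J[[\hbar]]$, so it maps $W$ into $\hbar^{n+1}W$. Thus $W/\hbar^{n+1}W$ is a $V^k/N_0$-module. ∎
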